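\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\kom}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mn}{\mathbb{M}_n}
\newcommand{\U}{\mathcal{U}}
\newcommand{\worb}{\overline{\mathcal{U}(x)}^{\sigma-w}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Reflections and divisible operators]{Reflections and the unitary orbits of divisible operators}
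\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47C15; Secondary 47A65, 46L10}
\keywords{divisible operator, von Neumann algebra, unitary orbit, Householder reflection, approximate equivalence}

\begin{abstract}
Sherman proved that a norm limit of $\aleph_0$-divisible operators in a von Neumann algebra has a convex $\sigma$-weakly closed unitary orbit. We give a short proof in which the approximating unitaries are reflections, written down by one formula. The proof uses no comparison of projections, and it shows that the closed orbit contains every $C^*$-convex combination of the operator.

We also shorten the proofs of Sherman's theorems on the norm closure of the divisible operators in $\B(\ell^2)$. Membership in this closure is decided by one integer, the greatest common divisor of the ranks of the finite rank projections in $C^*(x)$.
\end{abstract}

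\maketitle

\section{Introduction} \label{S:intro}

Suppose that a Hilbert space operator $x$ has the form $z \oplus z \oplus \cdots$. Then $x$ contains many orthogonal copies of itself, and any average of unitary conjugates of $x$ is the compression of $x$ to a subspace running diagonally through a few of these copies. This subspace may be placed as far out in the direct sum as we like. Once it is far out, a reflection exchanges most of it with most of the whole space, and so turns the average into a large corner of a single unitary conjugate of $x$.

We will make this picture into a proof. The appropriate setting was introduced in \cite{S}.

\begin{definition}
Let $n \geq 2$ be a cardinal. An element $x$ of a von Neumann algebra $\M$ is \textbf{$n$-divisible} if $W^*(x)' \cap \M$ has a unital subfactor of type $\text{I}_n$. It is \textbf{divisible} if this holds for some $n$.
\end{definition}

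Write $\U(x)$ for the unitary orbit of $x$ in $\M$. Our main purpose is a simpler proof of the result that motivated \cite{S}.

\begin{theorem}[{\cite[Theorem 4.2]{S}}] \label{T:main}
If $x \in \M$ is a norm limit of $\aleph_0$-divisible operators, then $\worb$ is convex.
\end{theorem}

The only proof we know of in this generality is the original one, which constructs unitaries twice. It first shows that $v^*xv \in \worb$ for every isometry $v$ in a properly infinite algebra. This is done by halving projections repeatedly, proving that certain complementary projections are equivalent, and completing partial isometries to unitaries. It then builds two more partial isometries, and uses a second chain of equivalences to complete one of them to a unitary.

Both constructions can be avoided. For any isometry $t$, the element
$$1 - (1-t)(1-tt^*)(1-t^*)$$
is a self-adjoint unitary that agrees with $t$ on the kernel of $t^*$. Divisibility lets us choose $t$ with small range, and then this unitary is close to $t$. Section \ref{S:convex} contains the whole argument. It needs nothing beyond the Cauchy--Schwarz inequality and the most basic facts about states and positive maps.

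Two other results featured in \cite{S} concern $\B(\ell^2)$: the divisible operators are nowhere dense, and each of their norm limits is approximately equivalent to a divisible operator. Section \ref{S:norm}, which is independent of Section \ref{S:convex}, derives these and the underlying descriptions of the norm closures from one lemma about ranks. We do not revisit the results of \cite{S} on density in the operator topologies.

\smallskip

Our notation follows \cite{S}, and numbered references are to its arXiv version. The algebra $C^*(x)$ contains the identity, $\Mn$ is the factor of type $\text{I}_n$, and $\kom$ denotes the compact operators. A \textit{symmetry} is a self-adjoint unitary. The \textit{weak} topology of $\M$ is $\sigma(\M, \M^*)$, which is finer than the $\sigma$-weak topology.

\smallskip

Several ingredients below are old. Realizing an average as a compression, by means of isometries with orthogonal ranges, is a standard device and is implicit in the proof of \cite[Theorem 4.2]{S}. The link between compressions and weak limits is classical in $\B(\ell^2)$ (\cite[Problems 224 and 225]{Ha}). The formula displayed above is Householder's reflection (\cite{Ho}), with operators in place of vectors. The role of rank in approximate equivalence is familiar from Hadwin's work (\cite{H1}). Our contribution is to combine these so that most of the intermediate steps in \cite{S} become unnecessary.

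\section{Convexity of closed unitary orbits} \label{S:convex}

For $\M = \B(\ell^2)$, Hadwin identified $\worb$ with the norm closure of the set of compressions $v^*xv$, $v$ an isometry (\cite[Theorem 4.4]{H2}). In general algebras, more is known about the closed convex hull of $\U(x)$ than about $\worb$ itself; see \cite{HN} for self-adjoint $x$ and \cite{PS} for arbitrary $x$. None of these results is needed here.

It takes no extra work to prove the following stronger form of Theorem \ref{T:main}.

\begin{theorem} \label{T:conv}
Let $x \in \M$ be a norm limit of $\aleph_0$-divisible operators, and let $a_1, \dots, a_m \in \M$ satisfy $\sum a_j^* a_j = 1$. Then $y = \sum a_j^* x a_j$ lies in the weak closure of
$$\{uxu \mid u \in \M \text{ is a symmetry}\}.$$
Consequently the weak and $\sigma$-weak closures of $\U(x)$ are convex.
\end{theorem}

\begin{lemma} \label{T:refl}
Let $t$ be an isometry, and set $q = 1 - tt^*$ and $b = (1-t)q$. Then $u = 1 - bb^*$ is a symmetry, and $uq = tq$.
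\end{lemma}

\begin{proof}
Since $qt = 0 = t^*q$, we have $b^*b = q(2 - t - t^*)q = 2q$ and $b^*q = q$. Also $bq = b$. Therefore
\[
u^2 = 1 - 2bb^* + 2bqb^* = 1, \qquad uq = q - b = tq. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conv}]
Given $\eps > 0$, choose an $\aleph_0$-divisible $x_0$ with $\|x - x_0\| < \eps$. The copy of $\B(\ell^2)$ that commutes with $x_0$ contains isometries $s_1, s_2, \dots$ with $s_i^* s_j = \delta_{ij}1$. Put
$$t_n = s_n \sum_{j=1}^m s_j a_j, \qquad n \geq 1.$$
Then $t_n^* t_k = \delta_{nk}1$ and $t_n^* x_0 t_n = \sum a_j^* x_0 a_j$. The maps $z \mapsto t_n^* z t_n$ and $z \mapsto \sum a_j^* z a_j$ are unital and positive, hence contractive, so
\begin{equation} \label{E:near}
\|t_n^* x t_n - y\| \leq 2\eps.
\end{equation}

Let $u_n$ be the symmetry that Lemma \ref{T:refl} associates to $t_n$, and let $e_n = t_n t_n^*$. The lemma says that $u_n - t_n = (u_n - t_n)e_n$, whence
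$$u_n x u_n - t_n^* x t_n = u_n x (u_n - t_n) e_n + e_n (u_n - t_n)^* x t_n.$$
For any state $\varphi$ of $\M$, the Cauchy--Schwarz inequality and \eqref{E:near} now give
\begin{equation} \label{E:est}
|\varphi(u_n x u_n - y)| \leq 4\|x\| \, \varphi(e_n)^{1/2} + 2\eps.
\end{equation}
The projections $e_n$ are mutually orthogonal, so $\sum_n \varphi(e_n) \leq 1$ and $\varphi(e_n) \to 0$. Thus for any finite set of states, a single large $n$ makes \eqref{E:est} less than $3\eps$ for all of them. As $\eps$ is arbitrary and the states span $\M^*$, this proves the first assertion.

Finally take $a_j = \sqrt{\lambda_j}\, v_j^*$, where the $v_j$ are unitaries and the $\lambda_j \geq 0$ sum to 1. We find that $\conv \U(x)$ lies in the weak closure of $\U(x)$, and so also in the $\sigma$-weak closure. In either topology, then, the closure of $\U(x)$ equals the closure of the convex set $\conv \U(x)$, and is convex.
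\end{proof}

\begin{remark}
The proof applies in any unital $C^*$-algebra. One need only assume that $x$ is a norm limit of elements each of which commutes with some pair of isometries $v, w$ satisfying $v^*w = 0$; take $s_n = w^n v$. By the Hahn--Banach theorem, the weak closure of $\U(x)$ is then the norm closure of $\conv \U(x)$.
\end{remark}

\section{Norm limits of divisible operators in $\B(\ell^2)$} \label{S:norm}

Throughout this section $2 \leq n \leq \aleph_0$. We write $x^{(n)}$ for the direct sum of $n$ copies of $x$, and $0_\infty$ for the zero operator on $\ell^2$. \textit{Approximate equivalence}, $x \sim y$, means that $x$ is a norm limit of operators unitarily equivalent to $y$.

In \cite{S} the obstructions to approximation by divisible operators come from three separate arguments: a distance formula for compact operators, a diagonal extraction of matrix units, and a proof that closure commutes with the union over $n$ (\cite[Proposition 3.3, Theorem 3.6, Proposition 3.12]{S}). The last of these perturbs a finite rank projection. We make such a perturbation at the outset, in Lemma \ref{T:rank}, and it does the work of all three.

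\begin{definition}
For $x \in \B(\ell^2)$, let $d(x)$ be the greatest common divisor of the ranks of the finite rank projections in $C^*(x)$. We agree that $\aleph_0 \mid d(x)$ means $d(x) = 0$.
\end{definition}

Clearly $d$ is a unitary invariant. By the spectral theorem for positive compact operators, $d(x) = 0$ exactly when $C^*(x) \cap \kom = \{0\}$.

\begin{lemma} \label{T:rank}
Let $x \in \B(\ell^2)$.
\begin{enumerate}
\item If $x$ is $n$-divisible, then $n \mid d(x)$.
\item For all $y$ sufficiently close to $x$ in norm, $d(y) \mid d(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The range of a finite rank projection in $C^*(x)$ is invariant under the commuting copy of $\Mn$. Its dimension is therefore a multiple of $n$ if $n$ is finite, and zero if $n = \aleph_0$.

(2) Let $p \in C^*(x)$ be a finite rank projection, and choose a self-adjoint noncommutative polynomial $f$ with $\|f(x,x^*) - p\| < \frac12$. For $y$ close to $x$, the self-adjoint element $h = f(y,y^*)$ also satisfies $\|h - p\| < \frac12$. Each point of its spectrum is then at distance less than $\frac12$ from $\{0,1\}$. So the spectral projection $p' = \chi_{(1/2, \infty)}(h)$ belongs to $C^*(y)$, and $\|p' - h\| < \frac12$. Hence $\|p' - p\| < 1$, which forces $\rank p' = \rank p$. Thus $d(y) \mid \rank p$. Now apply this to finitely many projections whose ranks have greatest common divisor $d(x)$.
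\end{proof}

For the converse direction we follow \cite{S} and use the same two standard theorems.

\begin{theorem}[{\cite[Section 1.4]{A}}] \label{T:compact}
Let $\J$ be a $C^*$-algebra of compact operators acting nondegenerately on $\h$. Up to unitary equivalence, $\h = \bigoplus_i \h_i \otimes \C^{m_i}$ with each $m_i$ finite, and $\J$ is the $c_0$-direct sum of the algebras $\kom(\h_i) \otimes 1$.
\end{theorem}

\begin{theorem}[{Voiculescu \cite{V}}] \label{T:voic}
Let $x \in \B(\ell^2)$, and let $\sigma$ be a unital representation of $C^*(x)$ on a separable Hilbert space that vanishes on $C^*(x) \cap \kom$. Then $x \sim x \oplus \sigma(x)$.
\end{theorem}

\begin{notation}
Let $\J = C^*(x) \cap \kom$. Since $\J$ is an ideal, the closed span $\h_{\mathrm e}$ of $\J \ell^2$ reduces $C^*(x)$. We write $x = x_{\mathrm e} \oplus x_{\mathrm r}$ with respect to $\h_{\mathrm e} \oplus \h_{\mathrm e}^\perp$. Either summand may act on the zero space, in which case it counts as $n$-divisible.
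\end{notation}

\begin{theorem}[{\cite[Theorems 3.8 and 3.9]{S}}] \label{T:norm}
For $x \in \B(\ell^2)$, the following are equivalent:
\begin{enumerate}
\item $x$ is a norm limit of $n$-divisible operators;
\item $n \mid d(x)$;
\item $x_{\mathrm e}$ is $n$-divisible;
\item $x \sim y$ for some $n$-divisible $y$;
\item $k \oplus 0_\infty$ is $n$-divisible for every $k \in \J$.
\end{enumerate}
For $n = \aleph_0$ they are also equivalent to $\J = \{0\}$, and to $x \sim x^{(r)}$ for some (equivalently, every) $2 \leq r \leq \aleph_0$.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): For an $n$-divisible $y$ close to $x$, Lemma \ref{T:rank} gives $n \mid d(y) \mid d(x)$.

(2) $\Rightarrow$ (3): If $n = \aleph_0$, then $\h_{\mathrm e} = \{0\}$. For finite $n$, apply Theorem \ref{T:compact} to $\J$ on $\h_{\mathrm e}$. Each $m_i$ is the rank of a projection in $\J$ and so is a multiple of $n$. Hence $\J$ commutes with a unital copy of $\Mn$ in $\B(\h_{\mathrm e})$. For $c$ in this copy, $k \in \J$, and $\xi \in \h_{\mathrm e}$, we have
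$$c x_{\mathrm e} k\xi = (xk) c \xi = x_{\mathrm e} c k \xi,$$
because both $k$ and $xk$ belong to $\J$. The vectors $k\xi$ span a dense subspace of $\h_{\mathrm e}$, so the self-adjoint algebra $\Mn$ commutes with $x_{\mathrm e}$, and thus with $W^*(x_{\mathrm e})$.

(3) $\Rightarrow$ (4): Restriction to $\h_{\mathrm e}^\perp$ is a representation of $C^*(x)$ that vanishes on $\J$. Apply Theorem \ref{T:voic} to $n-1$ copies of it, with $\aleph_0 - 1 = \aleph_0$. We get $x \sim x_{\mathrm e} \oplus x_{\mathrm r}^{(n)}$, a direct sum of two $n$-divisible operators.

(4) $\Rightarrow$ (1): Divisibility is a unitary invariant.

(3) $\Rightarrow$ (5): The operator $k \oplus 0_\infty$ is the direct sum of an element of $C^*(x_{\mathrm e})$ and a zero operator on an infinite-dimensional space. Both are $n$-divisible.

(5) $\Rightarrow$ (2): For each projection $p \in \J$, Lemma \ref{T:rank}(1) shows that $n$ divides $d(p \oplus 0_\infty) = \rank p$.

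For $n = \aleph_0$, condition (2) says that $\J = \{0\}$. In that case Theorem \ref{T:voic} gives $x \sim x^{(r)}$ for every $r$. Conversely, if $x \sim x^{(r)}$, then $d(x^{(r)}) \mid d(x)$ by Lemma \ref{T:rank}(2). But $d(x^{(r)})$ is $r\,d(x)$ for finite $r$ and $0$ for infinite $r$, so $d(x) = 0$.
\end{proof}

\begin{remark}
In \cite[Theorem 3.8]{S}, condition (5) is printed with the algebra $C^*(x \oplus 0_\infty) \cap \kom$, while the proof there uses $\J \oplus 0_\infty$. The latter is the correct reading. If $x$ is a projection of corank one, the former algebra is zero although $d(x) = 1$.
\end{remark}

\begin{corollary}[{\cite[Theorems 3.14 and 3.16]{S}}]
The norm closure of the divisible operators in $\B(\ell^2)$ is $\{x \mid d(x) \neq 1\}$. Each member of this set is approximately equivalent to a divisible operator, and the set has empty interior.
\end{corollary}

\begin{proof}
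If $d(x) = 1$, then by Lemma \ref{T:rank} every $y$ near $x$ has $d(y) = 1$ and is not divisible. If $d(x) \neq 1$, some integer $n \geq 2$ divides $d(x)$, and Theorem \ref{T:norm} makes $x$ approximately equivalent to an $n$-divisible operator.

It remains to show that the operators with $d = 1$ are dense. Given $x$ and $\eps > 0$, let $a = \operatorname{Re} x$ and let $\mu$ be the maximum of its spectrum. Choose a unit vector $\xi$ with $\langle a\xi, \xi \rangle > \mu - \eps$, and let $e$ be the projection onto $\C\xi$. The spectral subspace of $h = a + \eps e$ for $(\mu, \infty)$ is nonzero, since $\langle h\xi, \xi \rangle > \mu$. It meets $\xi^\perp$ only in $0$, since $\langle h\eta, \eta \rangle \leq \mu\|\eta\|^2$ for $\eta \perp \xi$. It is therefore one-dimensional, and $(h - \mu)_+$ is a nonzero multiple of a rank one projection. As $h = \operatorname{Re}(x + \eps e)$, this projection lies in $C^*(x + \eps e)$. So $d(x + \eps e) = 1$.
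\end{proof}

\end{document}
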